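# Deterministic polynomial-time approximations of the matching polynomial for small edge marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that approximates the matching polynomial of an $n$-vertex graph within relative error $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$, provided that no edge lies in more than a fraction $\ln^{-7}(n/\varepsilon)$ of the matchings. The edge weight is any fixed complex number off the negative real axis. The result covers every regular graph of degree at least $\ln^8(n/\varepsilon)$, with no assumption on girth or expansion. For arbitrary graphs our method lowers the best known deterministic running time from $n^{O(\log^2 n)}$ to $n^{O(\log n\log\log n)}$.

We expand the deletion recursion around its mean-field solution. An entropy estimate reveals a cancellation at every order of this expansion, and the gain pays for a hashing scheme that evaluates it.

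## 1 Introduction

The matching polynomial
$$Z(G,z)=\sum_{M\text{ matching of }G}z^{|M|}$$
is the Holant polynomial of the "at most one" signatures and the partition function of the monomer–dimer model. For positive $z$, Jerrum and Sinclair [9] approximate it on every graph in randomised polynomial time. The classical deterministic methods are correlation decay [3], Taylor interpolation [2, 12] and polymer expansions, which Casel, Fischbeck, Friedrich, Göbel and Lagodzinski [6] developed for Holant polynomials. In all three, the exponent of the running time grows with the maximum degree $\Delta$. Whether this can be avoided for matchings is a long-standing question, raised again in [11].

We remove the dependence on $\Delta$ for all graphs in which no single edge is likely to be used. Graphs are simple and have $n\ge2$ vertices. An *$\varepsilon$-approximation* of $Z$ is a number $Ze^\zeta$ with $|\zeta|\le\varepsilon$. Throughout, $0<\varepsilon<1/2$ and
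$$t=\ln(n/\varepsilon).$$
The weight $z$ is fixed and has rational real and imaginary parts. Implicit constants may depend on it.

**Theorem 1.1.** *Let $z\in\mathbb C\setminus(-\infty,0]$. If every edge of $G$ lies in at most a fraction $t^{-7}$ of the matchings of $G$, then an $\varepsilon$-approximation of $Z(G,z)$ can be computed deterministically in time $(n/\varepsilon)^{O(1)}$.*

A condition on the degrees alone implies the hypothesis.

**Corollary 1.2.** *The same conclusion holds for every graph with maximum degree $\Delta\ge t^8$ and minimum degree at least $(1-t^{-4})\Delta$.*

For example, the matchings of any regular graph of degree at least $\ln^9n$ can be counted to any inverse-polynomial accuracy in deterministic polynomial time. Our technique also improves the worst case.

**Theorem 1.3.** *Let $z\in\mathbb C\setminus(-\infty,0]$. For every graph $G$, an $\varepsilon$-approximation of $Z(G,z)$ can be computed deterministically in time $(n/\varepsilon)^{O(t\log t)}$.*

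We do not obtain an FPTAS for all graphs. The hypothesis of Theorem 1.1 also involves $\varepsilon$: on a $\Delta$-regular graph, Corollary 1.2 covers $\varepsilon\ge n\exp(-\Delta^{1/8})$.

### 1.1 Methodology

The probability that a vertex is unmatched satisfies a recursion that deletes the vertices of a self-avoiding walk. The relevant walks have length up to about $t\sqrt\Delta$, which is too long for enumeration. Ignoring self-avoidance gives a *mean-field* equation with an easily computed solution $(q_v)$. We write the correction as a formal power series in a parameter that counts self-intersections.

**Bounding the series.** A direct estimate bounds the terms of order at most $K$ only when the edge weights are $O(1/K)$. To do better, we show that self-intersections enter the equations through a symmetric function on edges, summed with alternating signs along a reversible random walk. An entropy argument shows that such sums cancel. Each self-intersection at $v$ thereby gains a factor of about $\sqrt{q_v\log n}$. A martingale argument shows that small probabilities stay small along the recursion, so the truncated series is accurate.

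**Evaluating the series.** Computing $K$ orders directly costs $n^{O(K)}$. We test for self-intersections by hashing, at a cost of $\mathrm{poly}(K,\log n,1/q_v)$ for one at $v$. When $q_v$ is small, this cost is polynomial in the gain, and error $2^{-K}$ takes time $\mathrm{poly}(n)\,2^{O(K)}$. Extrapolation then passes from small real weights to $z$.

### 1.2 Related literature and discussion of our results

**Bounded growth.** Bayati et al. [3] gave an FPTAS for bounded degree and positive $z$, with exponent $O(\sqrt\Delta\log\Delta)$. Patel and Regts [12] treated complex $z$. Bounded connective constant also suffices [13, 5]. At every negative rational $z$, approximation on general graphs is #P-hard [5], so our theorems must exclude the negative axis.

**Unbounded degree.** The closest work is that of Yin and Zhang [16]. They approximate $Z(G,z)$ for fixed positive $z$ on all graphs in time $n^{O(t^2)}$. They also expand relative errors around a fixed point of the recursion at small weights and then extrapolate. We share that plan, and the passage to complex $z$ is routine once extrapolation is available. Our contributions are the cancellation, the proof of accuracy at constant weights, and the hashing scheme that turns the cancellation into running time.

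Yi [15] counts perfect matchings deterministically in graphs of minimum degree $(1/2+\gamma)n$ and under related spectral conditions. Kahn and Kim [10] determined the leading asymptotics of the probability of being unmatched in regular graphs.

**Tools.** Our entropy estimate is in the spirit of Benjamini et al. [4]. The pairing of a supremum norm with an energy norm follows the treatment of quadratic backward stochastic equations in [14]. Hashing vertices to detect coincidences is familiar from colour coding [1].

## 2 Matchings and their mean field

A *weighted graph* $H$ has at most $n$ vertices and edge weights $0<\lambda_{vw}\le\lambda\le1$. We put $\lambda_{vw}=0$ on non-edges. A matching is drawn with probability proportional to the product of its weights, and $p_H(v)$ is the probability that $v$ is unmatched. Then
$$p_H(v)\Big(1+\sum_w\lambda_{vw}\,p_{H-v}(w)\Big)=1, \tag{1}$$
so $p_H(v)\ge1/n$. The *mean field* $q=q^H$ is the positive solution of
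$$q_v\Big(1+\sum_w\lambda_{vw}q_w\Big)=1. \tag{2}$$
Every positive solution lies in $[1/n,1]^V$. On this set, the map $q\mapsto\big(1/(1+\sum_w\lambda_{vw}q_w)\big)_v$ contracts the metric $\max_v|\ln q_v-\ln q'_v|$ by the factor $1-1/n$. Hence $q$ exists, is unique, and can be computed to $K$ bits in time polynomial in $K$ and the input size.

**Lemma 2.1.** *Let $H$ be a weighted graph.*

*(a) For $u\ne v$, the ratio $r=p_{H-v}(u)/p_H(u)$ satisfies $|1/r-1|\le\lambda\min\{p_H(u),p_H(v)\}$.*

*(b) If $\lambda\le1/2$, then $1/2\le p_H(v)/q_v\le2$.*

*(c) If $H'$ arises by multiplying all weights by $\theta\in(0,1]$, then $p_H(v)\le p_{H'}(v)\le p_H(v)/\theta$.*

*Proof.* We first show by induction that
$$\sum_{w\ne v}|p_{H-v}(w)-p_H(w)|\le1-p_H(v). \tag{3}$$
Condition on the partner of $v$. If there is none, the probabilities of being unmatched are $p_{H-v}$. If it is $u$, they are $0$ at $u$ and $p_{H-v-u}$ elsewhere. By induction, this vector is within $\ell_1$-distance $1$ of $p_{H-v}$. Averaging gives (3).

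Applying (3) to $H-u$ and using (1) gives $|1/p_{H-v}(u)-1/p_H(u)|\le\lambda$. Since $r$ is symmetric in $u$ and $v$, this proves (a).

For (b), write $p=p_H$. By (1) and (3), $1/p_v=\mu_v+\sum_w\lambda_{vw}p_w$ with $|\mu_v-1|\le\lambda$. Let $M$ be the largest of all ratios $p_v/q_v$ and $q_v/p_v$. If $p_v=Mq_v$, then $1/q_v=M/p_v\ge M\mu_v+1/q_v-1$, so $M\le1/\mu_v$. If $q_v=Mp_v$, then $1/p_v=M/q_v\ge M+1/p_v-\mu_v$, so $M\le\mu_v$.

Part (c) follows from (1) by induction. ∎

Fix a weighted graph $G$ and write $p(S,v)=p_{G-S}(v)$. The *deletion chain* walks down Godsil's tree of paths [7]. From a state $(S,v)$ with $v\notin S$, it stops with probability $p(S,v)$. It moves to $(S+v,w)$ with probability
$$\pi_w=\lambda_{vw}\,p(S,v)\,p(S+v,w).$$
Thus $w$ is distributed as the partner of $v$ in a random matching of $G-S$.

**Lemma 2.2.** *Let $\mathcal S$ be a set of states, and let $\tilde p>0$ be defined on $\mathcal S$ and its successors. Suppose that $M:=\max\{p/\tilde p,\tilde p/p\}\le B$ on this domain, and that on $\mathcal S$*
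$$\Big|\tilde p(S,v)\Big(1+\sum_{w\notin S}\lambda_{vw}\tilde p(S+v,w)\Big)-1\Big|\le\eta\le\tfrac12.$$
*Then at any starting state in $\mathcal S$,*
$$M-1\le B\big(2n\eta+\Pr[\text{the chain reaches a state outside }\mathcal S]\big).$$

*Proof.* Let $R_w=\tilde p(S+v,w)/p(S+v,w)$ and $A=p(S,v)+\sum_w\pi_wR_w$. The hypothesis says that $A\tilde p(S,v)/p(S,v)$ is within $\eta$ of $1$. By convexity, both $A$ and $1/A$ are at most $p(S,v)+\sum_w\pi_wM(S+v,w)$. Therefore
$$M(S,v)-1\le\sum_w\pi_w\big(M(S+v,w)-1\big)+2\eta B.$$
Iterate until the chain stops or leaves $\mathcal S$. Since $p\ge1/n$, it visits at most $n$ states in expectation. ∎

This proof uses $n$ only through the bound $p\ge1/n$.

**Lemma 2.3.** *Let $\lambda\le10^{-4}$ and $p_G(u)\le\alpha$. Started from any state $(\emptyset,o)$, the chain reaches a state $(S,v)$ with $u\notin S$ and $p(S,u)>4\alpha$ with probability at most $e^{-1/\sqrt\alpha}$.*

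*Proof.* Consider a state $(S,v)$ with $u\notin S+v$ and $X=p(S,u)\le2\alpha$. Define

- $X'=p(S+v,u)$ if the chain stops;
- $X'=p(S+v+w,u)$ if it moves to $w\ne u$;
- $X'=0$ if it moves to $u$.

Conditioning on the partner of $v$ shows that $\mathbb EX'=X$. Write $p_v=p(S,v)$ and $p_w=p(S+v,w)$, with $p_w=0$ if the chain stops. In the first two cases, Lemma 2.1(a) gives
$$|X'-X|\le6\lambda X^{3/2}(\sqrt{p_v}+\sqrt{p_w}).$$
The third case has probability at most $2\lambda p_vX$.

Let $\pi=p_v+\sum_{w\ne u}\pi_wp_w$. This is the probability that the chain stops now, or moves to some $w\ne u$ and stops there. The preceding bounds yield
$$\mathbb E(X'-X)^2\le(72\lambda^2+2\lambda)X^3\pi\le\alpha^3\pi/6.$$
Put $\varphi(X)=\exp(\alpha^{-3/2}X)$. The increment $\alpha^{-3/2}(X'-X)$ has modulus at most $1/2$ in the first two cases and is negative in the third. Since $e^a\le1+a+a^2$ for $a\le1$, we get $\mathbb E\varphi(X')\le(1+\pi/6)\varphi(X)$. The stopping outcomes contribute at least $\pi\varphi(X)/2$ to this expectation.

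Observe $\varphi(p(S,u))$ at even times, and set it to zero once the chain has stopped or $u\in S$. We have shown that this is a supermartingale until $p(S,u)$ exceeds $2\alpha$. That event therefore has probability at most $\varphi(\alpha)/\varphi(2\alpha)=e^{-1/\sqrt\alpha}$. One further deletion at most doubles $p(S,u)$, which covers odd times. ∎

## 3 The mean-field expansion

Fix a weighted graph with mean field $q$. Isolated vertices play no role, and we discard them. Put $x_{vw}=\lambda_{vw}q_vq_w$ and $P=(x_{vw})$. This matrix is symmetric, and $P\mathbf 1=\mathbf 1-q$. Define
$$\mathcal G=(I-P)^{-1},\qquad\Gamma=(I+P)^{-1}.$$
Then $\mathcal Gq=\mathbf 1$ and $|\Gamma|\le\mathcal G$ entrywise. For a function $u$ on vertices and a function $g$ on directed edges, let
$$(\nabla u)_{vw}=u_v+u_w,\qquad(Dg)_v=\sum_wx_{vw}g_{vw}.$$

### 3.1 The formal series

We use power series in $y=(y_v)$ and $s$. Given *shift vectors* $c_v\in\mathbb C^V$, put
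$$\delta_vF=F(y+sc_v,s)-F(y,s).$$
Consider the system
$$q_ve^{u_v}+\sum_wx_{vw}(1-y_w)e^{g_{vw}}=1,\qquad g=\nabla u+f,\qquad u(0,0)=0, \tag{4}$$
in two versions.

- In the *plain* system, $c_v=e_v$ and $f_{vw}=\delta_vu_w$. Formally, this is (1) with $s=1$, $y=\mathbf 1_S$ and $p(S,v)=q_ve^{u_v}$.
- In the *symmetric* system, order the vertices by increasing $q_v$. For an edge with $v$ before $w$, put $f_{vw}=f_{wv}=\delta_vu_w$. A vertex is *low* if it is the earlier endpoint of some edge. Only the shifts of low vertices occur.

With $\nu(a)=e^a-1-a$ and $(ye^g)_{vw}=y_we^{g_{vw}}$, equation (4) is equivalent to
$$u=\Gamma\big[-Df+D(ye^g)-q\,\nu(u)-D\nu(g)\big]. \tag{5}$$
Order monomials by total degree and then by degree in $s$. The operator $\delta_v$ preserves total degree and raises the degree in $s$. Hence each coefficient on the right of (5) depends only on earlier coefficients of $u$. Both systems therefore have unique formal solutions, and iterating (5) from zero fixes each coefficient after finitely many rounds. Uniqueness also holds modulo any power of $s$.

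We write $U$ for the truncation of $u$ to total degree $K$.

**Lemma 3.1.** *The plain solution satisfies $\delta_vu_w=\delta_wu_v$. It therefore equals the symmetric solution with $c_v=e_v$.*

*Proof.* Fix the graph and $K$, and let $N\to\infty$. Replace every vertex by $N$ copies, and every edge $vw$ by a complete bipartite graph with weights $\lambda_{vw}/N$. All probabilities of being unmatched remain at least $1/n$.

If $S$ contains $m_w$ copies of each $w$, assign $\tilde p=q_v\exp U_v(m/N,1/N)$ to the remaining copies of $v$. By (4), these values satisfy the recursion with error $O(N^{-(K+1)/2})$ whenever $|S|\le\sqrt N$. From a fixed $S$, the chain leaves this range with probability $e^{-\Omega(\sqrt N)}$. Lemma 2.2, with $B=2n$, gives $\ln p=\ln\tilde p+O(N^{-(K+1)/2})$.

The product $p(S,v)p(S+v,w)$ is symmetric in $v$ and $w$. Thus $\delta_vU_w-\delta_wU_v$ is $O(N^{-(K+1)/2})$ at $(m/N,1/N)$. Its homogeneous parts of degree at most $K/2$ consequently vanish at $(m,1)$ for every $m\in\mathbb N^V$, so they vanish identically. As $K$ is arbitrary, the claim follows. ∎

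### 3.2 Linear estimates

We use four norms, for sources, edge functions, potentials and deletions:
$$\|h\|_{\rm src}=\|\mathcal G|h|\|_\infty,\qquad\|g\|_{\rm edge}=\max\{\|g\|_\infty,\ \|D|g|^2\|_{\rm src}^{1/2}\},$$
$$\|u\|_{\rm pot}=\max\{\|u\|_\infty,\ \|\nabla u\|_{\rm edge}\},\qquad\|y\|_{\rm del}=\|P|y|\|_{\rm src}.$$
From $Pe_v\le\lambda q_vq$ and $\mathcal GPq=P\mathbf 1\le\mathbf 1$ we obtain
$$\|e_v\|_{\rm del}\le\lambda q_v,\qquad\|y\|_{\rm del}\le\max_w|y_w|/q_w. \tag{6}$$
Let
$$\ell=\lceil\ln(2n^2)\rceil,\qquad\kappa(a)=\max\{a,\sqrt{a/\ell}\}.$$
Part (b) of the next lemma is the cancellation. Part (a) alone would require $|f_{vw}|=O(q_v)$.

**Lemma 3.2.**

*(a) $\|\Gamma h\|_{\rm pot}\le2\|h\|_{\rm src}$.*

*(b) If $f_{vw}=f_{wv}$ and $|f_{vw}|\le\kappa(\min\{q_v,q_w\})$ on every edge, then $\|f\|_{\rm edge}\le1$ and $\|\Gamma Df\|_{\rm pot}\le5$.*

*Proof.* Let $u=\Gamma h$. Expanding squares and using $Pu=h-u$ gives
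$$q|u|^2+D|\nabla u|^2=2\operatorname{Re}(\bar uh)-(I-P)|u|^2.$$
Hence
$$\mathcal GD|\nabla u|^2\le2\operatorname{Re}\mathcal G(\bar uh). \tag{7}$$
Together with $\|u\|_\infty\le\|h\|_{\rm src}$, this proves (a).

In (b), the first claim follows from $|f_{vw}|^2\le q_v$. On edges with $\min\{q_v,q_w\}\ge1/\ell$ we have $|f_{vw}|\le q_v$. By (a), these edges contribute at most $2$ to $\|\Gamma Df\|_{\rm pot}$. It remains to show $\|u\|_{\rm pot}\le3$ for $u=\Gamma Df$ when $|f_{vw}|^2\le\min\{q_v,q_w\}/\ell$.

Fix a vertex $o$, and put
$$A=\sum_{k\text{ even}}P^ke_o,\qquad B=\sum_{k\text{ odd}}P^ke_o.$$
Then $PA=B$, $PB=A-e_o$ and $\sum_vq_v(A_v+B_v)=1$. Double sums below run over directed edges. On such an edge $A_v$ and $B_w$ vanish together, and we omit those terms. We have
$$\sum_{v,w}x_{vw}(A_v-B_w)(\ln A_v-\ln B_w)=\ln A_o-\sum_vq_v(A_v\ln A_v+B_v\ln B_v)\le\ell.$$
Here $A_o\le1/q_o\le n$, and Jensen's inequality bounds the remaining term by $\ln(2\sum_vq_v)\le\ln(2n)$.

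Since $(a-b)(\ln a-\ln b)\ge(a-b)^2/(a+b)$, Cauchy–Schwarz gives
$$\sum_{v,w}x_{vw}|f_{vw}||A_v-B_w|\le\Big(\ell\sum_{v,w}x_{vw}|f_{vw}|^2(A_v+B_w)\Big)^{1/2}\le1. \tag{8}$$
By the symmetry of $f$,
$$u_o=\sum_{v,w}(A_v-B_v)x_{vw}f_{vw}=\sum_{v,w}x_{vw}f_{vw}(A_v-B_w).$$
As $o$ is arbitrary, $\|u\|_\infty\le1$.

Next let
$$\mathcal E=(\mathcal GD|\nabla u|^2)_o=\sum_{v,w}x_{vw}(A_v+B_w)|u_v+u_w|^2.$$
Symmetry also gives
$$\mathcal G(\bar u\,Df)_o=\sum_{v,w}x_{vw}f_{vw}\big[(A_v-B_w)\bar u_v+B_w(\bar u_v+\bar u_w)\big].$$
By (8) and Cauchy–Schwarz, this has modulus at most $1+\sqrt{\mathcal E}$. Now (7) gives $\mathcal E\le2+2\sqrt{\mathcal E}$, so $\sqrt{\mathcal E}<3$. ∎

### 3.3 Bounds on the coefficients

Put $\rho=10^{-3}$ and $c_*=10^{-5}$. Write a series with values in a normed space as $F=\sum_{a,b}s^bF_{ab}[y,\dots,y]$, where $F_{ab}$ is symmetric and $a$-linear. Let $\|F_{ab}\|$ be its multilinear operator norm, with each argument measured in $\|\cdot\|_{\rm del}$. Define
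$$[\![F]\!]=\sum_{a+b\le K}\rho^a2^b\|F_{ab}\|.$$
A subscript indicates the norm on the values. Symmetrisation does not increase operator norms. Hence a bound for a multilinear map between value spaces carries over to $[\![\cdot]\!]$ with the same constant.

**Lemma 3.3.** *Suppose that $K\|c_v\|_{\rm del}\le c_*\kappa(q_v)$ for every low $v$. Then the symmetric solution satisfies $[\![u]\!]_{\rm pot}\le1/100$ and $[\![g]\!]_{\rm edge}\le1/50$.*

*Proof.* It suffices to show that an iteration of (5) preserves the bound $[\![u]\!]_{\rm pot}\le R:=1/100$. The contribution of $u_{ab}$ to $\delta_vu_w$ is
$$\sum_{j\ge1}\binom aj s^{b+j}\,u_{ab}[c_v,\dots,c_v,y,\dots,y]_w,$$
with $j$ copies of $c_v$. Insert arbitrary unit vectors in the other $a-j$ slots. The resulting symmetric edge function is bounded by
$$\|u_{ab}\|\,(c_*/K)^j\,\kappa(\min\{q_v,q_w\}).$$
Moreover, for $a\le K$,
$$\sum_{j\ge1}\binom aj\Big(\frac{2c_*}{\rho K}\Big)^j\le e^{0.02}-1=:\theta<0.021.$$
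Lemma 3.2(b) therefore gives $[\![f]\!]_{\rm edge}\le\theta R$ and $[\![\Gamma Df]\!]_{\rm pot}\le5\theta R$. In particular, $[\![g]\!]_{\rm edge}\le2R$.

The definitions and Cauchy–Schwarz give, for $j\ge2$,
$$\|qu_1\cdots u_j\|_{\rm src}\le\prod_i\|u_i\|_{\rm pot},\qquad\|D(g_1\cdots g_j)\|_{\rm src}\le\prod_i\|g_i\|_{\rm edge}.$$
For $j\ge0$ they give $\|D(yg_1\cdots g_j)\|_{\rm src}\le\|y\|_{\rm del}\prod_i\|g_i\|_{\rm edge}$. By Lemma 3.2(a), the right side of (5) has norm at most
$$5\theta R+2\big(\rho e^{2R}+\nu(R)+\nu(2R)\big)<R.\qquad∎$$

Define the *slack* of $v$ by
$$\sigma_v=\frac{c_*\kappa(q_v)}{2K\lambda q_v}=\frac{c_*}{2K\lambda}\max\{1,(\ell q_v)^{-1/2}\}. \tag{9}$$
A weighted graph is *good* if $\sigma_v\ge1$ for every low $v$. Equivalently, every edge has an endpoint of slack at least $1$. By (6), Lemma 3.3 applies to good graphs with $c_v=e_v$.

## 4 Accuracy of the expansion

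In this section $K\ge10$ and $\lambda\le10^{-4}$. For each weighted graph $H$, let $U^H$ be its own truncated plain solution. Our estimate of $p_H(v)$ is
$$\tilde p_H(v)=q^H_v\exp U^H_v(0,1).$$

**Lemma 4.1.** *If $H$ is good, then*
$$\Big|\tilde p_H(v)\Big(1+\sum_w\lambda_{vw}\tilde p_{H-v}(w)\Big)-1\Big|\le2^{1-K}.$$
*Moreover, $\tilde p_H(v)$ and all $\tilde p_{H-v}(w)$ are within a factor $5$ of the true probabilities.*

*Proof.* Substitute $U$ for $u$ in (4) and set $y=0$. The difference of the two sides is an entire function of $s$ that vanishes to order $K+1$. By Lemmas 3.1 and 3.3, it is bounded by $1$ on $|s|\le2$. The Schwarz lemma gives
$$\Big|\tilde p_H(v)\Big(1+\sum_w\lambda_{vw}q_we^{U_w(e_v,1)}\Big)-1\Big|\le2^{-K}. \tag{10}$$

We next relate $U_w(e_v,1)$ to the expansion of $H-v$. For $a\ge0$, apply Lemma 3.3 with $K+a$ in place of $K$ and with shifts $\frac K{K+a}e_w$. These shifts merely rescale $s$. Since $(1+a/K)^b\le e^a$ for $b\le K$, we obtain
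$$\|u_{ab}\|\le\tfrac1{100}(e/\rho)^a2^{-b}\qquad(a\ge0,\ b\le K). \tag{11}$$
Thus the truncation $F$ of $u$ to degree $K$ *in $s$ alone* is analytic on $\|y\|_{\rm del}<\rho/e$. By the identity theorem, it satisfies the plain system modulo $s^{K+1}$ on this ball. The ball contains $e_v$, since $\|e_v\|_{\rm del}\le\rho/10$.

Restrict to $y=e_v+y'$ with $y'_v=0$. The factor $1-y_v$ removes $v$ from the equations of all other vertices. Setting $y'=0$ and $s=0$ shows that $(q_we^{F_w(e_v,0)})_{w\ne v}$ is a positive solution of (2) for $H-v$. It is therefore $q^{H-v}$.

It follows that $F(e_v+y',s)-F(e_v,0)$ solves the plain system of $H-v$ modulo $s^{K+1}$. Uniqueness yields the exact identity
$$\tilde p_{H-v}(w)=q_w\exp F_w(e_v,1).$$
By (11), the $(a,b)$ term of $F_w(e_v,1)$ has modulus at most $3^{-a}2^{-b}/100$. Hence
$$|F_w(e_v,1)|\le0.03,\qquad|F_w(e_v,1)-U_w(e_v,1)|\le2^{-K}/60.$$
With (10), this gives the first claim. The second follows from Lemma 2.1(a) and (b). ∎

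**Lemma 4.2.** *Suppose that a weighted graph $G$ satisfies one of the following.*

*(i) $2K\lambda\le c_*$.*

*(ii) Every edge has an endpoint $u$ with $p_G(u)\le\alpha$, where $\alpha\le K^{-2}$ and $2K\lambda\sqrt{8\alpha\ell}\le c_*$.*

*Then $G$ is good, and $|\ln p_G(v)-\ln\tilde p_G(v)|=O(n2^{-K})$ for every $v$.*

*Proof.* Apply Lemma 2.2 with $\tilde p(S,v)=\tilde p_{G-S}(v)$, taking for $\mathcal S$ the states with $G-S$ good. Lemma 4.1 supplies $B=5$ and $\eta=2^{1-K}$.

In case (i), every induced subgraph is good. In case (ii), the vertices with $p_G(u)\le\alpha$ form a vertex cover. By Lemma 2.3, with probability at least $1-ne^{-K}$, all undeleted vertices of this cover satisfy $p(S,u)\le4\alpha$ throughout the chain. They then have $q^{G-S}_u\le8\alpha$, so $G-S$ is good by (9). The same reasoning applies to $S=\emptyset$. ∎

## 5 Deterministic algorithms

### 5.1 Evaluating the expansion

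**Lemma 5.1.** *Given a good weighted graph with rational weights, its rational mean field and a vertex $o$, one can compute $U_o(0,1)$ within $2^{-K}$ in time $(K\ell)^{O(K)}$ times a polynomial in $n$ and the input size. If all low vertices have slack at least $(K\ell)^{1/10}$, the first factor improves to $2^{O(K)}$.*

*Proof.* **Hashed shifts.** Let $V_d$ be the set of low vertices with $\lfloor\log_2\sigma_v\rfloor=d$. For each nonempty class put
$$\eta_{d,j}=\tfrac15\,4^{-j}\lambda\min_{v\in V_d}q_v^2\qquad(j\ge0).$$
Equation (9) gives $1/\lambda\le2K\sigma_v/c_*$ and $1/q_v\le\ell(2K\sigma_v/c_*)^2$. Hence $1/\eta_{d,j}\le(K\ell2^{d+j})^{O(1)}$.

Number the vertices by integers in $[1,n]$. We define matrices $H_{d,j}$ on $V_d$. If $\eta_{d,j}\le1/n$, take the identity. Otherwise, let $H_{d,j}(v,w)$ be the fraction of the first $\lceil\eta_{d,j}^{-1}\log_2n\rceil$ primes that divide $v-w$.

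The diagonal entries equal $1$, and the others lie in $[0,\eta_{d,j}]$. Every column is an average of vectors from a common list of $(K\ell2^{d+j})^{O(1)}$ zero-one vectors. These are the indicators of residue classes, or the unit vectors in the identity case.

For $v\in V_d$, define the polynomial
$$c_v(\tau)=\tau^d\Big(H_{d,0}+\sum_{j\ge1}\tau^j(H_{d,j}-H_{d,j-1})\Big)e_v.$$
Then $c_v(1)=e_v$. For $|\tau|\le2$ we have $c_v(\tau)=\tau^d(e_v+r)$, where $r$ is supported on $V_d$ and $\|r\|_\infty\le5\eta_{d,0}$. By (6),
$$K\|c_v(\tau)\|_{\rm del}\le2K2^d\lambda q_v\le c_*\kappa(q_v).$$

Let $u^\tau$ be the symmetric solution with these shifts, and put $\Phi(\tau)=U^\tau_o(0,\tau)$. This is a polynomial with $\Phi(1)=U_o(0,1)$. Lemma 3.3 bounds it by $1$ on $|\tau|\le2$. By Cauchy's estimate, the sum of its coefficients of degree at most $K$ is within $2^{-K}$ of $\Phi(1)$.

**Computing the coefficients.** Using the lists above, write
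$$\tau c_v(\tau)=\sum_i\alpha_{vi}\tau^{k_i}\phi_i,$$
with rational $\alpha_{vi}$ and zero-one vectors $\phi_i$. An index arising from $(d,j)$ has $k_i=1+d+j$. At most $(K\ell2^k)^{O(1)}$ indices have $k_i=k$.

Substitute $y=\sum_iY_i\phi_i$ and $s=\tau$ in $u^\tau$. The resulting series solves (5), where the shift in $\delta_v$ becomes
$$Y_i\mapsto Y_i+\alpha_{vi}\tau^{k_i}.$$
Its $o$-component at $Y=0$ agrees with $\Phi$ modulo $\tau^{K+1}$.

Give $Y_i$ weight $k_i$ and $\tau$ weight $1$. Then $\delta_v$ preserves weight and raises the degree in $\tau$. We can therefore compute all coefficients of weight at most $K$ from (5), in order of weight and then of degree in $\tau$. The number of arithmetic operations is polynomial in $n$, $K$ and the number of such monomials.

There are at most $2^K$ sequences of positive weights with sum at most $K$. A sequence of length $r$ yields at most $(K\ell)^{O(r)}2^{O(K)}$ monomials, so there are $(K\ell)^{O(K)}$ in total. Under the stronger slack assumption, every $k_i$ is $\Omega(\log(K\ell))$. There are then $2^{O(k)}$ variables of weight $k$, and $2^{O(K)}$ monomials.

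**Bit size.** Let $Q$ be a common multiple of $K!$ and the denominators of $q$, $P$, $\Gamma$ and the $\alpha_{vi}$. It can be chosen with polynomially many bits. Induction on (5) shows that a coefficient of weight $k$ and $\tau$-degree $b$ has denominator dividing $Q^{3(2k+b-1)}$. The same induction bounds its modulus by $Q_1^{2k+b-1}$ for some $Q_1$ with polynomially many bits. Exact arithmetic thus costs only a polynomial factor. ∎

To obtain a rational mean field, suppose that all edges have rational weight $\lambda/2$. Compute a rational approximation $\hat q$ of the mean field such that
$$\mu_v:=1/\hat q_v-\tfrac\lambda2\sum_{w\sim v}\hat q_w\quad\text{satisfies}\quad|\mu_v-1|\le2^{-K}/n.$$
The weights $\lambda/(2\mu_v\mu_w)$ are at most $\lambda$, and their mean field is exactly $q_v=\mu_v\hat q_v$. This replacement changes every probability by a factor $\exp(\pm4\cdot2^{-K})$. We call the result the *rounded graph*.

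### 5.2 From small weights to the complex plane

Heilmann and Lieb [8] proved that $Z(G,z)=\prod_j(1+\theta_jz)$ for at most $n/2$ positive numbers $\theta_j$. The next lemma is a version of the extrapolation used in [16].

**Lemma 5.2.** *Let $z\in\mathbb C\setminus(-\infty,0]$, and let $1/\lambda_0$ be a positive integer. There is an integer $m\ge t$ with*
$$m=O\big(\lambda_0^{-1/2}(t+\ln(1/\lambda_0))\big)$$
*such that the following holds. An $\varepsilon$-approximation of $Z(G,z)$ can be computed in time $2^{O(m)}$ from estimates of $p_G(v)$ at $2^{O(m)}$ uniform edge weights in $(0,\lambda_0]$. These weights are rationals with $O(m)$ bits, and additive error $2^{-Cm}$ suffices for a constant $C$.*

*Proof.* Put
$$\psi(\omega)=\lambda_0\Big(\frac{1+\omega}{1-\omega}\Big)^2,\qquad F(\omega)=\ln Z(G,\psi(\omega)).$$
Each factor $1+\theta_j\psi$ has two zeros and two poles, all on the unit circle. Hence $F$ is analytic in the unit disc, and its Taylor coefficients satisfy $|F_k|\le2n$ for $k\ge1$. We have $z=\psi(\omega_z)$, where
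$$\omega_z=\frac{\sqrt z-\sqrt{\lambda_0}}{\sqrt z+\sqrt{\lambda_0}},\qquad1-|\omega_z|=\Omega(\sqrt{\lambda_0}),$$
because $\operatorname{Re}\sqrt z>0$.

First compute $F$ within $\delta=2^{-16m}$ at the nodes $\omega_i=-i/(500m)$, for $0\le i\le2m$. To do so, use
$$\frac{d}{da}\ln Z(G,a)=\frac1{2a}\sum_v(1-p_G(v))=\sum_j\frac{\theta_j}{1+a\theta_j},$$
with the probabilities taken at weight $a$. This function is positive, decreasing and at most $n^2$. A right-endpoint Riemann sum with $O(n^2/\delta)$ points suffices, provided the probabilities have error at most $\delta^2/(10n^3)$.

Now interpolate these values by a polynomial of degree $2m$. For the nodes $i/M$, $0\le i\le M$, the absolute values of all coefficients of the Lagrange basis sum to at most
$$\sum_i\frac{2^MM^M}{i!\,(M-i)!}\le11^M.$$
The Taylor polynomial of $F$ of degree $2m$ is within $n250^{-2m}$ of $F$ at our nodes. For $k\le m$, the $k$-th coefficient of the interpolant therefore differs from $F_k$ by at most
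$$250^m11^{2m}\big(\delta+n250^{-2m}\big)\le(n+1)2^{-m}.$$
Evaluating its terms of degree at most $m$ at $\omega_z$ gives $F(\omega_z)$ with error at most
$$(m+1)(n+1)2^{-m}+\frac{2n|\omega_z|^m}{1-|\omega_z|}.$$
This is below $\varepsilon/2$ for the stated choice of $m$. Exponentiating to sufficient precision completes the proof. ∎

### 5.3 Proofs of the main results

In both theorems we choose $K=C'm$ for a large constant $C'$. For each weight $\lambda/2\le\lambda_0$ requested by Lemma 5.2, we apply Lemma 5.1 to the rounded graph. If Lemma 4.2 applies, the resulting probabilities have error $O(n2^{-K})\le2^{-Cm}$. We may assume that $t$ is large, since otherwise $n$ is bounded and we compute $Z$ exactly.

*Proof of Theorem 1.1.* Take $\lambda_0=1/20000$, so that $K=\Theta(t)$ and $\ell=O(t)$. At weight $1$, an edge $vw$ is used with probability
$$p_G(v)p_{G-v}(w)\ge p_G(v)p_G(w)/2,$$
by Lemma 2.1(a). Thus every edge has an endpoint with $p_G\le\sqrt2\,t^{-7/2}$. By Lemma 2.1(c), in the rounded graph this endpoint is unmatched with probability at most
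$$\alpha=3t^{-7/2}/\lambda.$$
Lemma 2.1(b) shows that every low vertex has $q_v\le8\alpha$. Therefore
$$\sigma_v\ge\frac{c_*}{2K\lambda\sqrt{8\alpha\ell}}\ge\frac{c_*t^{7/4}}{10K\sqrt\ell}=\Omega(t^{1/4}). \tag{12}$$
For large $t$ this exceeds $(K\ell)^{1/10}$. So Lemma 5.1 runs in time $\mathrm{poly}(n)2^{O(K)}=(n/\varepsilon)^{O(1)}$.

If $2K\lambda\le c_*$, then Lemma 4.2(i) gives the required accuracy. Otherwise $\alpha=O(t^{-5/2})\le K^{-2}$, and (12) supplies the remaining hypothesis of Lemma 4.2(ii). ∎

*Proof of Theorem 1.3.* Take $\lambda_0=J^{-2}$ with $J=\lceil C''t\rceil$. Then $K=O(J(t+\ln J))$, so $4K\lambda_0\le c_*$ once the constant $C''$ is large enough. Lemma 4.2(i) applies at every requested weight. Since $K=O(t^2)$, the total time is $(K\ell)^{O(K)}=\exp(O(t^2\log t))$. ∎

*Proof of Corollary 1.2.* Consider the mean field at uniform weight $1/2$. Put
$$\eta=\sqrt{2/\Delta},\qquad a_v=q_v/\eta,\qquad\gamma=t^{-4},\qquad k=\max\{2,\lceil\ln n\rceil\}.$$
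Equation (2) becomes
$$\eta a_v+\frac1\Delta\sum_{w\sim v}(a_va_w-1)=1-\frac{\deg v}\Delta\in[0,\gamma].$$
Multiply by $a_v^k-a_v^{-k}$ and sum over $v$. Each edge contributes
$$\Delta^{-1}(a_va_w-1)(a_v^k+a_w^k)\big(1-(a_va_w)^{-k}\big)\ge0.$$
Writing $\mathbb E$ for the average over vertices, we get
$$\eta\,\mathbb Ea^{k+1}\le\gamma\,\mathbb Ea^k+\eta\,\mathbb Ea^{1-k}.$$

Let $A=(\mathbb Ea^{k+1})^{1/(k+1)}$. Since $1/a_v=\eta+\Delta^{-1}\sum_{w\sim v}a_w$, Jensen's and Minkowski's inequalities give $\mathbb Ea^{1-k}\le(\eta+A)^{k-1}$. If $A\ge1$, this is at most $eA^{k-1}$, because $k\eta\le1$. Whether or not $A\ge1$, it follows that $\eta A\le\gamma+3\eta$. Hence
$$\max_vq_v\le n^{1/(k+1)}\eta A=O(t^{-4}).$$
By Lemma 2.1, every vertex is unmatched at weight $1$ with probability $O(t^{-4})$, and every edge is used with probability $O(t^{-8})$. Theorem 1.1 applies. ∎

## 6 Further directions

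An FPTAS for all graphs remains open. In particular, our results do not give polynomial time for regular graphs of slowly growing degree.

The following heuristic suggests that this case needs a different idea. For a standard Gaussian $\xi$ we have $Z(K_N,1)=\mathbb E(1+\xi)^N$. The range $\xi<-1$ contributes a term of sign $(-1)^N$ and relative size $e^{-(2+o(1))\sqrt N}$. A perturbative expansion with coefficients smooth in $N$ does not detect this term. It affects an $\varepsilon$-approximation when $N=O(t^2)$, which matches the order of expansion used in Theorem 1.3. We expect that a general FPTAS will have to account for such parity effects.

## References

[1] N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42, 1995.

[2] A. Barvinok. *Combinatorics and Complexity of Partition Functions*. Springer, 2016.

[3] M. Bayati, D. Gamarnik, D. Katz, C. Nair and P. Tetali. Simple deterministic approximation algorithms for counting matchings. *STOC*, 2007.

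[4] I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin. Disorder, entropy and harmonic functions. *Ann. Probab.* 43, 2015.

[5] I. Bezáková, A. Galanis, L. A. Goldberg and D. Štefankovič. The complexity of approximating the matching polynomial in the complex plane. arXiv:1807.04930.

[6] K. Casel, P. Fischbeck, T. Friedrich, A. Göbel and J. A. G. Lagodzinski. Zeros and approximations of Holant polynomials on the complex plane. arXiv:1905.03194.

[7] C. D. Godsil. Matchings and walks in graphs. *J. Graph Theory* 5, 1981.

[8] O. J. Heilmann and E. H. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.* 25, 1972.

[9] M. Jerrum and A. Sinclair. Approximating the permanent. *SIAM J. Comput.* 18, 1989.

[10] J. Kahn and J. H. Kim. Random matchings in regular graphs. *Combinatorica* 18, 1998.

[11] T. Miao and Y. Yin. Sampling matchings in near-linear time. arXiv:2609.21936.

[12] V. Patel and G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. *SIAM J. Comput.* 46, 2017.

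[13] A. Sinclair, P. Srivastava, D. Štefankovič and Y. Yin. Spatial mixing and the connective constant: optimal bounds. arXiv:1410.2595.

[14] R. Tevzadze. Solvability of backward stochastic differential equations with quadratic growth. *Stochastic Process. Appl.* 118, 2008.

[15] Z. Yi. Diffuse Gaussian truncation for deterministic approximate counting. arXiv:2609.04079.

[16] Y. Yin and X. Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741.
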